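\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}[lemma]{Remark}
\newtheorem{maintheorem}{Theorem}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\pf}[1][Proof]{\medskip\noindent{\bf #1.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{A direct proof of the Jackson--Stechkin inequality\\
with a constant of exact order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Foucart, Kryakin and Shadrin proved that the least constant $c_r$ in the
Jackson--Stechkin inequality
$$
   E_{n-1}(f)\le c_r\,\omega_r\Big(f,\frac{2\pi}{n}\Big)
$$
satisfies $(1-\frac1{r+1})\gamma_r^*\le c_r<5\gamma_r^*$, where
$\gamma_r^*=\binom{r}{\lfloor r/2\rfloor}^{-1}$. We give a short proof of
this theorem, with $2$ in place of $5$. The error of approximation is
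written down explicitly as an integral of differences of $f$ and of their
Fej\'er means, and is estimated by the triangle inequality. The argument
needs neither Favard's inequality nor the inversion of an operator, and it
applies to all $L_p$-metrics. A second formula of the same kind gives the
constant $9\gamma_r^*$ at the critical step $\frac\pi n$, and so determines
the order of the constant there as well.
\end{abstract}

\section{Introduction}

The Jackson--Stechkin inequality \cite{s51} states that a continuous
periodic function can be approximated by trigonometric polynomials of degree
less than $n$ with an error controlled by its $r$-th modulus of smoothness:
$$
   E_{n-1}(f)\le c_r\,\omega_r\Big(f,\frac{2\pi}{n}\Big),\qquad n\ge1.
$$
The growth of the least admissible $c_r$ was determined by Foucart, Kryakin
and Shadrin \cite{fks}, whose main theorem is
\begin{equation}\label{main}
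   \Big(1-\frac1{r+1}\Big)\gamma_r^*\le c_r<5\gamma_r^*,\qquad
   \gamma_r^*:=\binom{r}{\lfloor r/2\rfloor}^{-1}\asymp\frac{r^{1/2}}{2^r}.
\end{equation}

Their upper estimate is obtained as follows. The normalized central
difference is averaged over the step against a hat function, which gives an
operator $I-U$. The second derivative of $Uf$ is estimated, the powers of $U$
are bounded on high frequencies by the Bohr--Favard inequalities, and $I-U$
is inverted by a Neumann series. Finally, de la Vall\'ee Poussin sums and
their Lebesgue constants are used to pass to arbitrary $f$.

The simplest proof known to us is that of Babenko and Kryakin
\cite[\S9]{bk}, see also Babenko, Kryakin and Staszak \cite{bks}. It drops
the last step and lowers $5$ to $\sqrt2$. Other refinements of the constants
are due to Vinogradov and Zhuk \cite{vz10,vz12}. One may shorten the argument
further by trading the Neumann series for absorption of the term $Uf$, as is
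done for $r=2$ in \cite[\S5]{bk}. Even then, one has to estimate $U$ and to
invoke an approximation theorem of Favard type with a good enough constant.

The purpose of this paper is to prove (\ref{main}) without these
ingredients. Let $D_t$ be the central difference of order $2k$ with step $t$,
divided by its middle coefficient, and let $\sigma_t$ be the Fej\'er mean of
order $\pi/t$. We show that, with $a=\frac\pi n$, the function
\begin{equation}\label{formula}
   f-\frac1a\int_0^a\Big[D_tf+\frac12\,\sigma_t\big(D_{a+t}f-D_{a-t}f\big)\Big]dt
\end{equation}
is a trigonometric polynomial of degree less than $n$. This takes one
integration by parts. Since $\|\sigma_t\|\le1$ and no step exceeds
$\frac{2\pi}n$, the bound $c_{2k}\le2\gamma_{2k}^*$ can then be read off from
(\ref{formula}).

From \cite{fks} we keep the use of central differences, the reduction to even
$r$, and the choice of a smoothed step function for the lower estimate.
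Integrating differences against a weight that suppresses their oscillating
part is an old device in the $L_2$-theory, going back to Chernykh \cite{c67}.
The new point here is that the weight depends on the frequency, removes the
oscillating part exactly, and is realized by operators of bounded norm.

\section{Results}

All functions $f$ are real and $2\pi$-periodic, and $T_{n-1}$ is the space of
trigonometric polynomials of degree at most $n-1$. We put
$$
   E_{n-1}(f):=\inf_{\tau\in T_{n-1}}\|f-\tau\|,\qquad
   \omega_r(f,\delta):=\sup_{0<h\le\delta}\|\Delta_h^rf\|,
$$
where $\Delta_h^rf(x):=\sum_{\nu=0}^r(-1)^\nu\binom r\nu f(x+\nu h)$. For the
uniform norm, the Stechkin constant is
$$
   K_{n,r}(\delta):=\sup_{f\in C,\ f\ne{\rm const}}
   \frac{E_{n-1}(f)}{\omega_r(f,\delta)},
$$
so that $c_r=\sup_nK_{n,r}(\frac{2\pi}n)$. We write $c_r':=1$ for even $r$
and $c_r':=1-\frac1{r+1}$ for odd $r$.

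\medskip
1) The first statement is Theorem 1 of \cite{fks}, with $2$ instead of $5$.
It contains (\ref{main}).

\begin{maintheorem}\label{t1}
For every $r\in\N$,
$$
   K_{n,r}\Big(\frac{2\pi}n\Big)\le2\gamma_r^*\quad(n\ge1),\qquad
   K_{n,r}\Big(\frac{2\pi}n\Big)\ge c_r'\gamma_r^*\quad(n\ge2r).
$$
\end{maintheorem}

2) The upper bound is the case $\alpha=2$ of the next theorem, which also
covers Theorem 2 of \cite{fks} and its $L_p$-version.

\begin{maintheorem}\label{t2}
For $r,n\in\N$ and $\alpha>1$, in $C$ and in every $L_p$, $1\le p<\infty$,
$$
   E_{n-1}(f)\le\frac{\alpha}{\alpha-1}\,\gamma_r^*\,
   \omega_r\Big(f,\frac{\alpha\pi}n\Big).
$$
\end{maintheorem}

The gain is in the proof: the factor $\frac\alpha{\alpha-1}$ is larger than
the factor $\sec\frac\pi{2\alpha}$ of \cite{bk,bks}. Also, our approximating
polynomial depends on $r$, unlike the de la Vall\'ee Poussin sum used in
\cite{fks}.

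\medskip
3) For $\alpha=1$, the factor in front of $\gamma_r^*$ was shown to be
$O(\sqrt r\ln r)$ in \cite{fks} and $O(\sqrt r)$ in \cite{bk}. Both papers
ask whether it is bounded. Our method shows that it is; we know of no earlier
proof of this.

\begin{maintheorem}\label{t3}
For $r,n\in\N$, in $C$ and in every $L_p$, $1\le p<\infty$,
$$
   E_{n-1}(f)\le9\,\gamma_r^*\,\omega_r\Big(f,\frac\pi n\Big).
$$
Moreover, $c_r'\gamma_r^*\le K_{n,r}(\frac\pi n)\le9\gamma_r^*$ for $n\ge r$.
\end{maintheorem}

The conjecture of \cite{fks} that $9$ can be replaced by $1$ is not settled
here. Theorem \ref{t1} is proved in \S\S\ref{ops}, \ref{upper} and
\ref{lower}. Section \ref{end} is needed only for Theorem \ref{t3}.

\section{Differences and Fej\'er means}\label{ops}

Until \S\ref{lower}, $\|\cdot\|$ is the norm of any one of the spaces $C$,
$L_p$. We say that an operator $A$ has the multiplier $m_j$ if
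$\widehat{Ag}(j)=m_j\widehat g(j)$, where $\widehat g(j)$ are the Fourier
coefficients of $g$. Since translation is continuous in the norm, norms and
Fourier coefficients may be taken under the integral signs below.

\medskip
1) It is enough to prove the upper estimates for $r=2k$. Indeed,
$\omega_{2k}\le2\omega_{2k-1}$ and $2\gamma_{2k}^*=\gamma_{2k-1}^*$, so that
$\gamma_{2k}^*\omega_{2k}\le\gamma_{2k-1}^*\omega_{2k-1}$.

\medskip
2) For real $t$, let
$$
   D_tf(x):=\gamma_{2k}^*\sum_{\nu=-k}^k(-1)^\nu\binom{2k}{k+\nu}f(x+\nu t).
$$
This is a translate of $\pm\gamma_{2k}^*\Delta_{|t|}^{2k}f$, hence
\begin{equation}\label{D}
   \|D_tf\|\le\gamma_{2k}^*\,\omega_{2k}(f,\delta),\qquad|t|\le\delta.
\end{equation}
The coefficient of $f(x)$ is $1$, so the multiplier of $D_t$ has the form
\begin{equation}\label{q}
   q_j(t)=1+\sum_{\nu=1}^k\beta_\nu\cos\nu jt.
\end{equation}
The values of the constants $\beta_\nu$ will play no role.

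\medskip
3) The only fact we quote is the Fourier transform of the Fej\'er kernel
(see, e.g., \cite[Ch.~VI, \S1]{kat}):
$$
   \Phi(u):=\frac{1-\cos\pi u}{\pi^2u^2}\ge0,\qquad
   \int_\R\Phi(u)e^{i\xi u}\,du=\Big(1-\frac{|\xi|}\pi\Big)_+,
$$
where $z_+:=\max(z,0)$. It shows that the Fej\'er mean
$$
   \sigma_tg(x):=\int_\R g(x+tu)\,\Phi(u)\,du,\qquad t\ge0,
$$
has the multiplier $(1-|j|t/\pi)_+$, and that $\|\sigma_tg\|\le\|g\|$.

\section{Stechkin inequality for $\delta>\frac\pi n$}\label{upper}

\begin{lemma}\label{key}
For any $a>0$, put
$$
   Rf:=\frac1a\int_0^aD_tf\,dt
   +\frac1{2a}\int_0^{\pi/n}\sigma_t\big(D_{a+t}f-D_{a-t}f\big)\,dt.
$$
Then $f-Rf\in T_{n-1}$.
\end{lemma}

\pf
We have to check that the multiplier of $R$ is $1$ for $|j|\ge n$. Fix such a
$j$ and let $b:=\pi/|j|\le\pi/n$. Then $\sigma_t$ has the multiplier
$(1-t/b)_+$, so that of $R$ is $L(q_j)$, where
$$
   L(q):=\frac1a\int_0^aq(t)\,dt
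   +\frac1{2a}\int_0^b\Big(1-\frac tb\Big)\big[q(a+t)-q(a-t)\big]\,dt.
$$
Clearly $L(1)=1$. Let $q(t)=\cos\lambda t$ with $\lambda=\nu j\ne0$. The
square bracket equals $-2\sin\lambda a\,\sin\lambda t$. Since
$\sin\lambda b=0$, integration by parts gives
$$
   \int_0^b\Big(1-\frac tb\Big)\sin\lambda t\,dt
   =\frac1\lambda-\frac{\sin\lambda b}{\lambda^2b}=\frac1\lambda,
   \qquad\text{so}\qquad
   L(q)=\frac{\sin\lambda a}{\lambda a}-\frac{\sin\lambda a}{\lambda a}=0.
$$
By (\ref{q}), $L(q_j)=1$.
\qed

\pf[Proof of Theorem \ref{t2}]
Take $a=(\alpha-1)\frac\pi n$. Every step occurring in $Rf$ is at most
$a+\frac\pi n=\frac{\alpha\pi}n$ in absolute value. By Lemma \ref{key},
(\ref{D}) and $\|\sigma_t\|\le1$,
$$
   E_{n-1}(f)\le\|Rf\|
   \le\Big(1+\frac\pi{na}\Big)\gamma_{2k}^*\,
      \omega_{2k}\Big(f,\frac{\alpha\pi}n\Big),
$$
and $1+\frac\pi{na}=\frac\alpha{\alpha-1}$.
\qed

\begin{remark}\rm
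The formula for $R$ has a simple origin. The mean of $q_j$ over any interval
of length $2b$ is $1$. If $b\le a$ and the centre of this interval is averaged
over $[-a,a]$, one obtains a trapezoidal weight in $t$. It differs from the
uniform weight on $[-a,a]$ by triangular pieces near $\pm a$, and the profile
$(1-t/b)_+$ of these pieces, viewed as a function of $j$, is the Fej\'er
multiplier.
\end{remark}

\section{Stechkin inequality for $\delta=\frac\pi n$}\label{end}

At the critical step we need a different weight. In this section,
$$
   a:=\frac\pi n,\qquad|j|\ge n,\qquad y:=\frac{|j|}n-1\ge0,
$$
and a positive number divided by zero is read as $+\infty$.

\begin{lemma}\label{weight}
We have
$$
   2\int_0^1\Big[\min\Big(1,\,s+\frac sy\Big)-\big(1-s(1+y)\big)_+\Big]
   q_j(a-2as)\,ds=1.
$$
\end{lemma}

\pf
Let $b:=\pi/|j|=a/(1+y)$ and $c:=a-b=ay/(1+y)$. The square bracket is then
$1-(1-as/b)_+-(1-as/c)_+$. Put
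$$
   Q(u):=\int_0^uq_j(t)\,dt=u+\sum_{\nu=1}^k\frac{\beta_\nu}{\nu j}\sin\nu ju,
$$
and, for $0\le d\le a$, let $M(d)$ be the mean value of $Q$ over $[a-2d,a]$,
with $M(0):=Q(a)$. As $q_j$ is even, $2a\int_0^1q_j(a-2as)\,ds=2Q(a)$.
Substituting $t=2as$ and integrating by parts, we also get
$$
   2a\int_0^1\Big(1-\frac{as}d\Big)_+q_j(a-2as)\,ds
   =\int_0^{2d}\Big(1-\frac t{2d}\Big)q_j(a-t)\,dt=Q(a)-M(d).
$$
Hence the left-hand side in the lemma equals $(M(b)+M(c))/a$.

The interval $[a-2b,a]$ has the midpoint $c$ and is a full period of each
$\sin\nu ju$, so $M(b)=c$. The interval $[a-2c,a]$ has the midpoint $b$, about
which each $\sin\nu ju$ is odd, so $M(c)=b$. Finally, $b+c=a$.
\qed

The second term of this weight is the multiplier of $\sigma_{as}$. To realize
the first one, we write it as a superposition of triangles, in the manner of
P\'olya's criterion \cite{pol}.

\begin{lemma}\label{H}
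For every $\lambda>0$ there is an operator $H_\lambda$ with
$\|H_\lambda\|\le6$ whose multiplier, for $|j|\ge n$, is
$\min(1,\frac1{\lambda y})$.
\end{lemma}

\pf
Define
$$
   G_\lambda g(x):=\begin{cases}
   (1+\lambda)\,\sigma_{a\lambda/(1+\lambda)}\,g(x),&0<\lambda\le1,\\[1ex]
   \displaystyle2\int_\R g(x+a\lambda u)\cos(\pi\lambda u)\,\Phi(u)\,du,
   &\lambda>1.
   \end{cases}
$$
In both cases $\|G_\lambda\|\le2$. For $|j|\ge n$, the multiplier is
$(1+\lambda-\lambda(1+y))_+$ in the first case, and
$(1-\lambda y)_++(1-\lambda(y+2))_+$ in the second. Either way it equals
$(1-\lambda y)_+$. Since
$$
   2\int_0^1(1-vz)_+\,dv-(1-z)_+=\min\Big(1,\frac1z\Big),\qquad z\ge0,
$$
we may take $H_\lambda g:=2\int_0^1G_{\lambda v}g\,dv-G_\lambda g$. Note that
$G_\lambda g$ and $H_\lambda g$ are piecewise continuous in $\lambda$.
\qed

\pf[Proof of the upper estimate in Theorem \ref{t3}]
Put
$$
   \widetilde Rf:=2\int_0^1\big[sI+(1-s)H_{(1-s)/s}-\sigma_{as}\big]
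   D_{a-2as}f\,ds.
$$
For $|j|\ge n$, the operator $sI+(1-s)H_{(1-s)/s}$ has the multiplier
$s+\min(1-s,\frac sy)=\min(1,s+\frac sy)$. By Lemma \ref{weight}, the
multiplier of $\widetilde R$ is $1$ for these $j$, that is,
$f-\widetilde Rf\in T_{n-1}$. As $|a-2as|\le\frac\pi n$, we obtain from
(\ref{D})
$$
   E_{n-1}(f)\le\|\widetilde Rf\|
   \le2\int_0^1\big[s+6(1-s)+1\big]ds\cdot
      \gamma_{2k}^*\,\omega_{2k}\Big(f,\frac\pi n\Big)
   =9\,\gamma_{2k}^*\,\omega_{2k}\Big(f,\frac\pi n\Big).
$$
\qed

\begin{remark}\rm
It is shown in \cite[\S7]{fks} that a factor $\sqrt r$ cannot be avoided at
$\delta=\frac\pi n$ if one uses only the average of $D_tf$ against the hat
function. This does not apply to $\widetilde R$, whose weight varies with the
frequency.
\end{remark}

\section{Lower estimate}\label{lower}

We return to the uniform norm. The next lemma is the lower bound of
\cite[\S8]{fks}. We estimate the modulus through the variation, which allows
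us to work with a continuous function from the start.

\begin{lemma}\label{low}
If $0<\delta\le\frac\pi r$, then $K_{n,r}(\delta)\ge c_r'\gamma_r^*$ for
every $n$.
\end{lemma}

\pf
For $0<\epsilon<\frac\pi2$, let $f(x)$ be $\sin x/\sin\epsilon$ truncated at
the levels $\pm1$. The variation of $f$ over any interval of length $\pi$ is
$2$. So, for $0<h\le\frac\pi r$, the identity
$$
   \Delta_h^rf(x)=\sum_{\nu=0}^{r-1}(-1)^\nu\binom{r-1}\nu
   \big[f(x+\nu h)-f(x+(\nu+1)h)\big]
$$
gives $\omega_r(f,\delta)\le2/\gamma_{r-1}^*$, where $\gamma_0^*=1$.

Let $\tau\in T_{n-1}$ be a best approximation to $f$. Then $\|\tau\|\le2$,
hence $|\widehat\tau(j)|\le2$ and $\|\tau'\|\le2n^2$. Therefore
$$
   2=f(\epsilon)-f(-\epsilon)\le2E_{n-1}(f)+4n^2\epsilon.
$$
Letting $\epsilon\to0$, we get $K_{n,r}(\delta)\ge\frac12\gamma_{r-1}^*$. This
number equals $c_r'\gamma_r^*$, because $\binom{2k}k=2\binom{2k-1}{k-1}$ and
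$\binom{2k-1}{k-1}=\frac{2k-1}k\binom{2k-2}{k-1}$.
\qed

Lemma \ref{low} applies to $\delta=\frac{2\pi}n$ when $n\ge2r$, and to
$\delta=\frac\pi n$ when $n\ge r$. This completes the proofs of Theorems
\ref{t1} and \ref{t3}.

\end{document}
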